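\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}^{3\times3}_+}
\newcommand{\frl}{(-\Delta)^{\theta}}
\newcommand{\la}{\lessapprox}
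\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\begin{center}\textbf{#1}\end{center}}

\title{A Short Proof of the $L^2$-Density of Wild Initial Data\\
for the Hypodissipative Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier-Stokes equations on the three-dimensional torus with
dissipation $\frl$. Gorini proved that, for $\theta<\beta<\frac13$, the
$C^\beta$ data from which infinitely many admissible $C^\beta$ solutions emanate
are dense among the divergence-free $L^2$ fields. We give a short,
self-contained proof of this theorem. It uses one convex integration scheme in
place of two, a linear gluing step, and no prescribed energy profile. Each
perturbation is made largest at time zero. As a result, the kinetic energy of
the limit initially falls faster than linearly, and this absorbs the
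dissipation.
\end{abstract}

\noindent\textbf{Keywords}: Wild initial data, fractional dissipation, convex
integration, Mikado flows

\section{Introduction}

A weak solution of the Euler equations
\begin{equation}\label{eq:Eul}
\partial_tv+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation}
on $\T^3$ is called admissible if
\begin{equation}\label{eq:EulAdm}
\|v(t)\|_{L^2}^2\le\|v(0)\|_{L^2}^2 .
\end{equation}
De Lellis and Sz\'ekelyhidi \cite{DLSz10} found bounded initial data with
infinitely many admissible solutions. Such data are called \emph{wild}, and they
are dense among the divergence-free $L^2$ fields by \cite{SzW}. Convex
integration reached continuous solutions in \cite{DLSz13}, and every H\"older
exponent below Onsager's threshold $\frac13$ in \cite{I18,BDLSzV}. H\"older
continuous wild data were first built in \cite{D}. Their density was shown for
exponents below $\frac15$ in \cite{DSz}, and below $\frac13$ in \cite{DRSz}.

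Our subject is the same question for the hypodissipative Navier-Stokes equations
\begin{equation}\label{eq:FNS}
\partial_tv+\dv(v\otimes v)+\nabla p+\frl v=0,\qquad \dv v=0,
\end{equation}
with $0<\theta<\frac13$. Here admissibility means Leray's energy inequality
\begin{equation}\label{eq:FNSAdm}
\frac12\|v(t)\|_{L^2}^2+\int_0^t\|(-\Delta)^{\theta/2}v(s)\|_{L^2}^2\,ds
\le\frac12\|v(0)\|_{L^2}^2 .
\end{equation}
Wild data for \eqref{eq:FNS} were found by Colombo, De Lellis and De Rosa
\cite{CDLDR} for $\theta<\frac15$, and by De Rosa \cite{DR} for
$\theta<\frac13$. Gorini \cite{G} proved that they are dense. We give a new
proof of his main theorem, in the following form.

\begin{theorem}[$C^\beta$ solutions with data close to a given field]
\label{thm:main}
Let $0<\theta<\beta<\frac13$ and $T>0$, and let $w\in L^2(\T^3)$ be
divergence-free. For every $\eta>0$ there are a datum $w_\eta\in C^\beta(\T^3)$
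with $\|w_\eta-w\|_{L^2}<\eta$, a time $T(\eta)\in(0,T]$, and a continuum of
weak solutions $v\in C^0([0,T];C^\beta(\T^3))$ of \eqref{eq:FNS} with
$v(0)=w_\eta$, which satisfy \eqref{eq:EulAdm} on $[0,T]$ and \eqref{eq:FNSAdm}
on $[0,T(\eta)]$. These solutions are pairwise distinct on $[0,T(\eta)]$. One
can take $T(\eta)\le\eta$, so that $T(\eta)\to0$ as $\eta\to0$.
\end{theorem}

The existence time $T$ is arbitrary and does not depend on $\eta$. The two
density statements of \cite{G} follow at once.

\begin{definition}[Wild initial data]
Given a function space $X$, let $W_{\theta,X,T}$ be the set of divergence-free
$L^2$ fields which are the initial datum of infinitely many weak solutions
$v\in X$ of \eqref{eq:FNS} on $[0,T]$ satisfying \eqref{eq:FNSAdm} on $[0,T]$.
\end{definition}

\begin{corollary}[Density, H\"older solutions]\label{cor:Holder}
For $0<\theta<\beta<\frac13$, every divergence-free $L^2$ field lies in the
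$L^2$-closure of $\bigcup_{T>0}W_{\theta,L^\infty_tC^\beta_x,T}$.
\end{corollary}

\begin{theorem}[Density, Sobolev solutions]\label{thm:Sobolev}
For $0<\theta<\frac13$ and each $T>0$, every divergence-free $L^2$ field lies in
the $L^2$-closure of $W_{\theta,L^2_tH^\theta_x,T}$.
\end{theorem}

The proofs in \cite{DSz,DRSz,G} run two convex integration schemes, both
localized in time and both with a prescribed energy. The first produces an
``adapted'' subsolution, whose stress vanishes at $t=0$, and the second turns it
into solutions. Our proof is shorter for three reasons.
\begin{enumerate}
\item \emph{There is one scheme.} The value of each perturbation at $t=0$ is
fixed in advance. At each stage a sign can be chosen freely at later times, and
this gives non-uniqueness.
\item \emph{The energy is not prescribed.} Each perturbation starts with twice
the amplitude that it needs later. This alone forces
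$\|v(0)\|_{L^2}^2-\|v(t)\|_{L^2}^2\gg t$ as $t\to0$. The integral in
\eqref{eq:FNSAdm} is $O(t)$ for every $C^\beta$ field, so it need not be tracked
along the iteration.
\item \emph{The gluing is linear.} The iterates are trigonometric polynomials,
and we glue solutions of one linear transport equation for a symmetric tensor.
We need no local theory for \eqref{eq:FNS}, no transport-diffusion estimates,
and no commutator estimates for singular integrals.
\end{enumerate}
The proof of Theorem \ref{thm:main} quotes only the textbook estimates listed at
the start of Section \ref{sec:prelim}.

Many of the ingredients are borrowed. Mikado flows, and their use to remove the
stress of a strict subsolution, come from \cite{DSz}. Gluing is due to Isett
\cite{I18}, who also obtains an anti-divergence of the gluing correction from a
nonlocal transport equation. Correcting the stress by means of the linearized
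Euler equations is the Newton step of Giri and Radu \cite{GR}, who build on
\cite{CL}; with Mikado flows, one such step is enough. Iterates with compact
frequency support are used in \cite{BSV}. A single scheme whose output at $t=0$
depends only on its input at $t=0$ is the device of \cite{CDLDR,DR}, where the
energy is prescribed and density is not addressed. Cantor families of solutions
generated by binary choices are built in \cite{I22}. Roughness of the datum is
also used to obtain the energy inequality in \cite{CZZ}, for Euler flows of
class $C_tL^2_x$. What we add is the time profile \eqref{eq:G}, the energy
argument of Section \ref{sec:final} that rests on it, and the arrangement of
these tools into a short scheme.

Sections \ref{sec:prelim} and \ref{sec:approx} collect the tools and define
approximate solutions. Section \ref{sec:strategy} fixes the parameters. Section
\ref{sec:props} states two propositions, from which Section \ref{sec:final}
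derives the results above. Sections \ref{sec:glue} and \ref{sec:pert} treat
gluing and perturbation, and Sections \ref{sec:first} and \ref{sec:next} prove
the two propositions. Appendix \ref{sec:app} proves the lemmas of Section
\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item $\T^3=\R^3/(2\pi\Z)^3$ carries the measure of total mass one, and $\int$
is the integral over $\T^3$. The operator $\Delta^{-1}$ annihilates constants.
\item $(Dv)_{ij}=\partial_jv_i$ and $(\dv F)_i=\partial_jF_{ij}$, with summation
over repeated coordinate indices. $\Sp$ is the set of positive definite
symmetric matrices.
\item $\|f\|_s$ is the spatial $C^s$ norm, with a supremum over time unless a
time is specified.
\item $f\simeq g$ means that $f-g$ is a spatial gradient.
\item $f$ has \emph{degree at most $\lambda$} if its spatial Fourier
coefficients vanish for $|k|>\lambda$.
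\item $D^u_t=\partial_t+u\cdot\nabla$. The \emph{inverse flow} of a
divergence-free field $u$ on $[t_0,t_1]$ is the solution of $D_t^u\Phi=0$,
$\Phi(x,t_0)=x$. Each $\Phi(\cdot,t)$ is a diffeomorphism of $\T^3$ with
$\det D\Phi=1$. In particular, $(D\Phi)^{-1}$ is a polynomial in the entries of
$D\Phi$.
\item An \emph{operator of order zero} is a matrix whose entries are polynomials
in the operators $\partial_i\partial_j\Delta^{-1}$.
\end{itemize}
Besides the product and interpolation inequalities for H\"older norms, we use
three classical estimates. By Bernstein's inequality,
$\|f\|_s\le C_s\lambda^s\|f\|_0$ if $f$ has degree at most $\lambda$ and
$\lambda\ge1$. By the Schauder estimates \cite{GT}, operators of order zero and
$\partial_i\Delta^{-1}$ are bounded on $C^\alpha$ for $0<\alpha<1$. Finally, the
formula $(-\Delta)^sf(x)=c_s\int_{\R^3}(f(x)-f(x+h))|h|^{-3-2s}dh$ gives
\begin{equation}\label{eq:frac}
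\|(-\Delta)^sf\|_0\le C_{r,s}\|f\|_r\qquad\text{for }0<2s<r<1 .
\end{equation}

For a vector field $f$ we set, in the spirit of \cite{DLSz13},
\[
\cR f=Dh+Dh^T-(\dv h)\Id,\qquad h=\Delta^{-1}f .
\]
The matrix $\cR f$ is symmetric, $\dv\cR f=f-\int f$, and each $\cR\partial_j$
is of order zero.

\medskip
All our estimates involve a large parameter $\Gamma\ge2$. The letters $\lambda$
and $\mu$ always denote frequencies in $[1,\Gamma^{2/\varepsilon}]$, where
$\varepsilon\in(0,1)$ is a constant fixed in \eqref{eq:n}, and $\tau>0$ is a
time scale. We write
\begin{align*}
A\la A'\quad&\text{if }A\le C_\alpha\Gamma^\alpha A'\text{ for every }\alpha>0,\\
f=O_\lambda(A)\quad&\text{if }\|f\|_N\la A\lambda^N
\text{ for every integer }N\ge0 .
\end{align*}
The constants may depend on $\alpha$, on $N$, and on fixed objects such as the
data of Theorem \ref{thm:main}. They never depend on $\Gamma,\lambda,\mu,\tau$,
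on time, or on the stage of the iteration. When a hypothesis is written in this
notation, the constants in the conclusion depend on those in the hypothesis.
The facts above, with the Leibniz and chain rules, give the following.
\begin{itemize}
\item[(R1)] $O_\lambda(A)O_\lambda(A')=O_\lambda(AA')$ and
$\partial_jO_\lambda(A)=O_\lambda(\lambda A)$. If $f=O_\lambda(1)$ takes values
in a fixed compact set and $c$ is a fixed function, smooth near that set, then
$c(f)=O_\lambda(1)$.
\item[(R2)] Operators of order zero and $\cR$ preserve $O_\lambda(A)$. Since
$2\theta<\frac23$, we have $\frl O_\lambda(A)=O_\lambda(\lambda^{2/3}A)$.
\item[(R3)] If $A\la\Gamma^{-1}A'$ and $c>0$ is fixed, then $A\le cA'$ once
$\Gamma$ is large.
\end{itemize}
In (R2), passing through $C^{N+\alpha}$ costs a factor $\lambda^\alpha$, which
the notation absorbs.

Suppose that $Du=O_\lambda(\tau^{-1})$. We say that $f$ is \emph{$u$-slow of
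size $A$} if
\[
f=O_\lambda(A)\qquad\text{and}\qquad D^u_tf=O_\lambda(A/\tau).
\]
Since $D^u_t\partial_jf=\partial_jD^u_tf-\partial_ju\cdot\nabla f$, the three
rules in (R1) also hold for $u$-slow functions.

The next three lemmas are versions of standard ones; compare
\cite{N,DSz,BDLSzV}.

\begin{lemma}[Mikado flows]\label{lem:mikado}
Let $\cK\subset\Sp$ be compact. There are finitely many vectors
$k_j\in\Z^3\setminus\{0\}$, real functions $c_j$ smooth near $\cK$, and real
functions $\phi_j\in C^\infty(\T^3)$ with pairwise disjoint supports, such that
\[
M=\sum_jc_j(M)^2\,k_j\otimes k_j\quad\text{for all }M\in\cK,
\]
and, for each $j$, $k_j\cdot\nabla\phi_j=0$, $\int\phi_j=0$ and
$\int\phi_j^2=1$.
\end{lemma}

\begin{lemma}[Stationary phase]\label{lem:phase}
Let $\mu\ge\Gamma\lambda$ be an integer, and let $\Phi$ be a diffeomorphism of
$\T^3$ with $\det D\Phi=1$ and $D\Phi=O_\lambda(1)$. Let
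$\psi\in C^\infty(\T^3)$ be a fixed function of mean zero, and let
$f=O_\lambda(A)$. Then $h=f\,\psi(\mu\Phi)$ satisfies $h=O_\mu(A)$ and
$|\int h|\la A/\mu$. If $f$ is a vector field, then also $\cR h=O_\mu(A/\mu)$.
\end{lemma}

\begin{lemma}[Transport]\label{lem:transport}
Let $u$ and $F$ be smooth on $\T^3\times[t_0,t_1]$, where $t_1-t_0\le2\tau$,
with $Du=O_\lambda((\Gamma\tau)^{-1})$ and $F=O_\lambda(A)$. Let $\cT Z$ be a
finite sum of terms $\mathcal A(\partial_ju_i\,\mathcal A'Z)$, where
$\mathcal A,\mathcal A'$ are fixed operators of order zero. Then
\[
D^u_tZ+\cT Z=F,\qquad Z(t_0)=0
\]
has a unique smooth solution. It satisfies $Z(t)=O_\lambda(A(t-t_0))$ and is
$u$-slow of size $A\tau$.
\end{lemma}

\section{Approximate solutions}\label{sec:approx}

Write $\cN(v)=\partial_tv+\dv(v\otimes v)+\frl v$.

\begin{definition}[Approximate solutions and strict subsolutions]
An \emph{approximate solution} is a smooth pair $(v,R)$ on $\T^3\times[0,T]$,
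where $v$ is a divergence-free vector field and $R$ is a symmetric matrix field,
such that
\begin{equation}\label{eq:Rey}
\cN(v)+\dv R\simeq0 .
\end{equation}
It is a \emph{strict subsolution} if $R$ takes values in $\Sp$.
\end{definition}

For divergence-free fields $u$ and $y$ we have
\begin{equation}\label{eq:expand}
\cN(u+y)=\cN(u)+\cL_uy+\dv(y\otimes y)+\frl y,\qquad
\cL_uy:=D^u_ty+y\cdot\nabla u .
\end{equation}
We measure the loss of kinetic energy by
\[
d[v](t):=\|v(0)\|_{L^2}^2-\|v(t)\|_{L^2}^2 .
\]
Testing \eqref{eq:Rey} with $v$ and discarding the dissipation gives
$\frac d{dt}\|v\|_{L^2}^2\le2\int Dv:R$. Hence
\begin{equation}\label{eq:flux}
d[v](t)\ge-2t\,\|v\|_1\|R\|_0 .
\end{equation}

Fix an even real function $\rho\in C_c^\infty(B_{1/2})$ which equals $1$ near
the origin of $\R^3$. Let $P_\Lambda$ be the Fourier multiplier with symbol
$\rho(k/\Lambda)$.

\begin{lemma}[Truncation]\label{lem:trunc}
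Let $(u,E)$ be an approximate solution with $u=O_\mu(\mu)$, and let
$\Lambda\ge\Gamma\mu$. Then
\[
v=P_\Lambda u,\qquad R=P_\Lambda(E+u\otimes u)-v\otimes v
\]
is an approximate solution of degree at most $\Lambda$, and
\[
\|v-u\|_1\la\mu^{-2},\qquad \|R\|_0\la\|E\|_0+\mu^{-1},\qquad
\big|\|v(t)\|_{L^2}^2-\|u(t)\|_{L^2}^2\big|\la\mu^{-1}.
\]
\end{lemma}

\begin{proof}
Applying $P_\Lambda$ to the equation for $(u,E)$ gives the one for $(v,R)$. The
operator $P_\Lambda$ is convolution with a rescaled Schwartz function of
integral one whose higher moments vanish. So it is bounded on $C^0$ uniformly in
$\Lambda$. For $f=u$ and $f=u\otimes u$, Taylor's formula gives
\[
\|f-P_\Lambda f\|_1\le C_N\Lambda^{-N}\|f\|_{N+1}\la\Gamma^{-N}\mu^3\le\mu^{-2}
\qquad\text{if }N\ge10/\varepsilon .
\]
It follows that $\|u\otimes u-v\otimes v\|_0\la\mu^{-1}$, and all three bounds
hold.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

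From now on $\theta,\beta,T,w,\eta$ are as in Theorem \ref{thm:main}. Fix an
integer $n\ge2$ so large that
\begin{equation}\label{eq:n}
\gamma-\varepsilon>\beta,\qquad\text{where}\quad
\gamma:=\frac n{3n+5},\quad\varepsilon:=\frac1{(3n+5)(4n+3)} .
\end{equation}
The only free parameter left is a large number $\lambda_0$. Set $\delta_0=1$
and, for $q\ge0$,
\begin{equation}\label{eq:params}
\begin{gathered}
\Gamma_q=\lambda_q^\varepsilon,\qquad
\lambda_{q+1}=\lambda_q\Gamma_q^{3n+5},\qquad
\delta_{q+1}=\delta_q\Gamma_q^{-2n},\\
\tau_q=\big(\delta_q^{1/2}\lambda_q\Gamma_q\big)^{-1},\qquad
\mu_q=\lfloor\lambda_{q+1}/\Gamma_q\rfloor,\qquad
e_q=\delta_q\Gamma_q^{-4n-3}.
\end{gathered}
\end{equation}
The perturbation added at stage $q$ will have amplitude $\delta_{q+1}^{1/2}$,
frequency $\mu_q$ and time scale $\tau_q$. The stress that it leaves will be
$\la e_q$.

We always assume that $\Gamma_0\ge2$ and $2\tau_0\le T$. Then
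$\tau_{q+1}\le\tau_q/3$ and
$\Gamma_q\lambda_q\le\mu_q\le\lambda_q^2=\Gamma_q^{2/\varepsilon}$. Since
$\Gamma_{q+1}=\Gamma_q^{1+1/(4n+3)}$, we have
$\Gamma_{q+1}^{2n+1}\le\Gamma_q^{2n+2}$, which says that
\begin{equation}\label{eq:P1}
e_q\le\Gamma_q^{-1}\cdot\delta_{q+2}\Gamma_{q+1}^{-1}.
\end{equation}
Next, $\delta_q^{1/2}=(\lambda_q/\lambda_0)^{-\gamma}$ and
$\frac13-\gamma\ge\frac1{3n+5}$, so that
$\delta_q^{1/2}\lambda_q^{1/3}\ge\Gamma_q^{4n+3}$. Therefore
\begin{equation}\label{eq:P2}
\mu_q^{-1}\le\lambda_q^{-2/3}\le\delta_q^{1/2}\lambda_q^{-1/3}\le e_q
\end{equation}
and
\begin{equation}\label{eq:P3}
\Gamma_q\tau_q=\big(\delta_q^{1/2}\lambda_q\big)^{-1}
\le\lambda_q^{-2/3}\le e_q\le\delta_{q+2}.
\end{equation}

\begin{definition}[Levels]
An approximate solution $(v_q,R_q)$ is \emph{of level $q$} if $v_q$ and $R_q$
have degree at most $\lambda_q$ and
\[
\|v_q\|_1\le\delta_q^{1/2}\lambda_q,\qquad
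\|R_q\|_0\le\delta_{q+1}\Gamma_q^{-1}.
\]
\end{definition}

These are the only inductive hypotheses. By \eqref{eq:flux} they imply
\begin{equation}\label{eq:lip}
d[v_q](t)\ge-\delta_{q+1}\,t/\tau_q .
\end{equation}
We pass from level $q$ to level $q+1$ in three steps.
\begin{enumerate}
\item A gluing step moves the stress into disjoint time intervals of length
$\tau_q/3$, all lying after time $\tau_q$.
\item A perturbation step cancels it with Mikado flows of amplitude
$\frac12\delta_{q+1}^{1/2}$. On $[0,\tau_q]$ there is nothing to cancel, but we
add a Mikado flow there too. Its amplitude falls from $\delta_{q+1}^{1/2}$ to
zero.
\item A truncation step makes the result a trigonometric polynomial again.
\end{enumerate}
Thus stage $q$ produces an energy loss of order $\delta_{q+1}$ within time
$\tau_q$. By \eqref{eq:P3}, these losses together exceed any linear function of
$t$ near $t=0$.

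\section{Main iterative propositions}\label{sec:props}

Both propositions hold for every sufficiently large $\lambda_0$, with a
threshold that does not depend on $q$. The first one starts the iteration near
$w$.

\begin{proposition}[The first iterate]\label{prop:first}
There is an approximate solution $(v_0,R_0)$ of level $0$ such that
\[
\|v_0(0)-w\|_{L^2}<\frac\eta2,\qquad\qquad
d[v_0](t)\ge-\frac12\delta_1\quad\text{for all }t\in[0,T].
\]
\end{proposition}

It is proved in Section \ref{sec:first}. The second one is the inductive step.

\begin{proposition}[From level $q$ to level $q+1$]\label{prop:next}
To each approximate solution $(v_q,R_q)$ of level $q$ and each sign
$\sigma=\pm$ one can associate an approximate solution
$(v^\sigma_{q+1},R^\sigma_{q+1})$ of level $q+1$ in such a way that:
\begin{itemize}
\item[(a)] $\|v^\sigma_{q+1}-v_q\|_0\le\delta_{q+1}^{1/2}\Gamma_q$;
\item[(b)] $v^\sigma_{q+1}(0)$ is determined by $q$ and $v_q(0)$, and in
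particular does not depend on $\sigma$;
\item[(c)] $d[v^\sigma_{q+1}](t)\ge d[v_q](t)+\delta_{q+1}\min\{t/\tau_q,1\}
-\frac12\delta_{q+2}$ for all $t\in[0,T]$;
\item[(d)] $\|(v^+_{q+1}-v^-_{q+1})(\frac32\tau_q)\|_{L^2}\ge\delta_{q+1}^{1/2}$.
\end{itemize}
\end{proposition}

It is proved in Section \ref{sec:next}.

\section{Proof of the existence theorem}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\lambda_0$ so large that both propositions hold and
\[
s_0:=\sum_{q\ge0}\Gamma_q^{-1}\le\min\{\eta/2,1/4\}.
\]
Take $(v_0,R_0)$ from Proposition \ref{prop:first}. Given a sequence of signs
$(\sigma_q)_{q\ge0}$, define $(v_{q+1},R_{q+1})$ by applying Proposition
\ref{prop:next} to $(v_q,R_q)$ and $\sigma_q$.

\step{Step 1: Convergence and the initial datum}
By (a) and Bernstein's inequality,
\[
\|v_{q+1}-v_q\|_\beta\le C\delta_{q+1}^{1/2}\Gamma_q\lambda_{q+1}^\beta
\le C\lambda_0^\gamma\lambda_{q+1}^{\beta+\varepsilon-\gamma},
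\]
which is summable by \eqref{eq:n}. So $v_q$ converges in $C^0([0,T];C^\beta)$ to
a divergence-free field $v$, and $\|v\|_\beta$ is bounded independently of the
signs. Since $R_q\to0$ uniformly, testing \eqref{eq:Rey} with divergence-free
fields shows that $v$ is a weak solution of \eqref{eq:FNS}. As $n\ge2$, (a) also
gives
\begin{equation}\label{eq:tail}
\|v-v_q\|_0\le\sum_{j\ge q}\delta_j^{1/2}\Gamma_j^{1-n}\le s_0\,\delta_q^{1/2}.
\end{equation}
By (b) and induction, $w_\eta:=v(0)$ does not depend on the signs. Proposition
\ref{prop:first} and the case $q=0$ of \eqref{eq:tail} give
$\|w_\eta-w\|_{L^2}<\eta$.

\step{Step 2: The energy inequalities}
Fix $t\in(0,T]$ and let $q$ be the least index with $\tau_q\le t$. We claim that
\[
d[v_q](t)\ge-\tfrac12\delta_{q+1}.
\]
For $q=0$ this is part of Proposition \ref{prop:first}. For $q\ge1$ we have
$t<\tau_{q-1}$, and the claim follows from (c) and \eqref{eq:lip}, both at index
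$q-1$. For every $j\ge q$ we have $\tau_j\le t$. Summing (c) over these $j$, we
get
\begin{equation}\label{eq:drop}
d[v](t)\ge-\tfrac12\delta_{q+1}
+\sum_{j\ge q}\big(\delta_{j+1}-\tfrac12\delta_{j+2}\big)
\ge\tfrac12\delta_{q+1}.
\end{equation}
This proves \eqref{eq:EulAdm} on $[0,T]$.

Since $\theta<\beta$, Step 1 and \eqref{eq:frac} give a constant $K$,
independent of the signs, such that $\|(-\Delta)^{\theta/2}v\|_0^2\le K$. Choose
$q_*$ with $\Gamma_{q_*}\ge4K$ and $\tau_{q_*}\le\eta$, and set
$T(\eta)=\frac12\tau_{q_*}$. If $0<t\le T(\eta)$, then $q>q_*$. Hence
\eqref{eq:drop} and \eqref{eq:P3} give
\[
d[v](t)\ge\tfrac12\Gamma_{q-1}\tau_{q-1}\ge2Kt
\ge2\int_0^t\|(-\Delta)^{\theta/2}v(s)\|_{L^2}^2\,ds ,
\]
which is \eqref{eq:FNSAdm}.

\step{Step 3: A continuum of solutions}
Consider the sequences with $\sigma_q=+$ for all $q\le q_*$. Suppose that two of
them first differ at the index $q$, and let $v,v'$ be the corresponding
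solutions. By (d) and \eqref{eq:tail},
\[
\|(v-v')(\tfrac32\tau_q)\|_{L^2}\ge(1-2s_0)\,\delta_{q+1}^{1/2}>0 .
\]
Since $q>q_*$, we have $\frac32\tau_q\le T(\eta)$. So $v$ and $v'$ differ on
$[0,T(\eta)]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Holder} and Theorem \ref{thm:Sobolev}]
For the corollary, restrict the solutions to $[0,T(\eta)]$. For the theorem we
argue as in \cite{G}. By Leray's theorem in the form
\cite[Theorem 1.1]{CDLDR}, every divergence-free $L^2$ field is the datum of a
weak solution of \eqref{eq:FNS} in
$L^\infty([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^\theta)$ which satisfies
\eqref{eq:FNSAdm} for all $t\ge0$. Fix any $\beta\in(\theta,\frac13)$, and
continue each restricted solution from time $T(\eta)$ by such a solution. Adding
the two energy inequalities gives \eqref{eq:FNSAdm} for all times.
\end{proof}

\begin{remark}[Scope of the argument]
If the term $\frl v$ is deleted throughout, the proof of Theorem \ref{thm:main}
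gives the density theorem of \cite{DRSz} for \eqref{eq:Eul}. We do not recover
the intermediate results of \cite{DRSz,G} on adapted subsolutions and prescribed
energies. As in \cite{G}, the energy inequalities compare time $t$ with time $0$
only.
\end{remark}

\section{Linear gluing step}\label{sec:glue}

\begin{proposition}[Gluing]\label{prop:glue}
Let $(v,R)$ be an approximate solution with $Dv=O_\lambda((\Gamma\tau)^{-1})$
and $R=O_\lambda(r)$. There are a smooth divergence-free field $y$ of mean zero
and a smooth symmetric matrix field $S$ such that
\begin{equation}\label{eq:glue}
\cL_vy\simeq\dv(R-S)
\end{equation}
and:
\begin{itemize}
\item[(i)] $\cR y(t)=O_\lambda(r\min\{t,\tau\})$ and
$y(t)=O_\lambda(\lambda r\min\{t,\tau\})$;
\item[(ii)] $S$ is $v$-slow of size $r$, and $S(t)=0$ unless
$t/\tau\in[i+\frac13,i+\frac23]$ for some integer $i\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
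We look for $y$ as the divergence of a symmetric matrix field.

\step{Step 1: The linearized operator on potentials}
Given a smooth symmetric matrix field $Z$, set
\begin{equation}\label{eq:pot}
\hat Z=Z-(\Delta^{-1}\dv\dv Z)\Id,\qquad y=\dv\hat Z,\qquad
\Omega_{jk}=\Delta^{-1}(\partial_ky_j-\partial_jy_k).
\end{equation}
Then $y$ is divergence-free with mean zero, $\Omega$ is antisymmetric, and
$\dv\Omega=y$. The maps $Z\mapsto\hat Z$ and $Z\mapsto\Omega$ are of order zero.
We compute
\begin{align*}
D^v_ty_i&=\partial_jD^v_t\hat Z_{ij}-\partial_jv_k\,\partial_k\hat Z_{ij}
=\partial_jD^v_t\hat Z_{ij}-\partial_k(\hat Z_{ij}\,\partial_jv_k),\\
y\cdot\nabla v_i&=\partial_k\Omega_{jk}\,\partial_jv_i
=\partial_k(\partial_jv_i\,\Omega_{jk}).
\end{align*}
The first line uses $\dv v=0$, and the second uses the antisymmetry of $\Omega$.
Moreover $\dv D^v_t\hat Z\simeq\dv D^v_tZ$, because $\hat Z-Z$ is a scalar
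multiple of $\Id$. Therefore
\begin{equation}\label{eq:intertwine}
\cL_vy\simeq\dv(D^v_tZ+\cT Z),\qquad
\cT Z:=\cR\dv\big(Dv\,\Omega-\hat Z\,Dv^T\big).
\end{equation}
The operator $\cT$ takes symmetric values and has the form required in Lemma
\ref{lem:transport}.

\step{Step 2: Patching in time}
Fix a smooth function $H$ with $H=0$ on $(-\infty,\frac13]$ and $H=1$ on
$[\frac23,\infty)$. Put $H_0=1$ and $H_i(t)=H(t/\tau-i)$ for $i\ge1$, and let
$\chi_i=H_i-H_{i+1}$. On $[0,\infty)$ we have $\sum_{i\ge0}\chi_i=1$, and
$\chi_i$ is supported in $[i\tau,(i+2)\tau]$. All the $\chi_i'$ vanish outside
the intervals listed in (ii).

For each $i\ge0$ with $i\tau<T$, let $Z_i$ solve
\[
D^v_tZ_i+\cT Z_i=R\quad\text{on }[i\tau,(i+2)\tau]\cap[0,T],\qquad
Z_i(i\tau)=0 .
\]
The field $Z_i$ is symmetric, since its material derivative is. By Lemma
\ref{lem:transport}, it is $v$-slow of size $r\tau$, and
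$Z_i(t)=O_\lambda(r\min\{t,\tau\})$. Set
\[
Z=\sum_i\chi_iZ_i,\qquad S=-\sum_i\chi_i'Z_i,
\]
and define $y$ by \eqref{eq:pot}. Then $D^v_tZ+\cT Z=R-S$, so
\eqref{eq:intertwine} gives \eqref{eq:glue}. At any given time, each sum has at
most two nonzero terms. Claim (i) holds because $Z\mapsto\cR y$ is of order zero
and $y=\dv\cR y$. Claim (ii) holds because $\chi_i'$ is $v$-slow of size
$\tau^{-1}$.
\end{proof}

\section{Perturbation step}\label{sec:pert}

Fix a compact set $\cK\subset\Sp$ and take $k_j,c_j,\phi_j$ from Lemma
\ref{lem:mikado}. Each field $\phi_jk_j$ is divergence-free with mean zero.
Hence $U_j=-\Delta^{-1}\curl(\phi_jk_j)$ has mean zero and
$\curl U_j=\phi_jk_j$. The following proposition, whose construction is that of
\cite{DSz}, serves both for the first iterate and for the inductive step.

\begin{proposition}[Perturbation]\label{prop:pert}
On a compact time interval, let $u$ be a smooth divergence-free field with
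$Du=O_\lambda(\tau^{-1})$, and let $\Phi$ be its inverse flow. Let $M$ be a
smooth symmetric matrix field and $g$ a smooth real function of time. Assume
that $D\Phi$ and $M$ are $u$-slow of size $1$, that $g$ is $u$-slow of size $a$,
and that $\tilde M=D\Phi\,M\,D\Phi^T$ takes values in $\cK$. For an integer
$\mu\ge\Gamma\lambda$, set
\begin{equation}\label{eq:W}
W=\frac g\mu\curl\sum_jc_j(\tilde M)\,D\Phi^TU_j(\mu\Phi),\qquad\qquad
e=\frac a{\tau\mu}+\frac{a^2\lambda}\mu+\frac a{\mu^{1/3}} .
\end{equation}
Then $W=O_\mu(a)$. There is a smooth symmetric matrix field $E$, vanishing on
every open time interval on which $g$ vanishes, such that
\begin{equation}\label{eq:pertEq}
\cN(u+W)+\dv E=\cN(u)+\dv(g^2M),\qquad\|E\|_0\la e .
\end{equation}
Moreover, at every time,
\begin{equation}\label{eq:pertEn}
\Big|\int u\cdot W\Big|+\Big|\,\|W\|_{L^2}^2-g^2\int\tr M\,\Big|\la e .
\end{equation}
\end{proposition}

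\begin{proof}
Put $a_j=g\,c_j(\tilde M)$ and $b_j=a_j(D\Phi)^{-1}k_j$. By (R1), both are
$u$-slow of size $a$.

\step{Step 1: The structure of $W$}
Since $\det D\Phi=1$, every vector field $U$ satisfies
$\curl(D\Phi^TU(\Phi))=(D\Phi)^{-1}(\curl U)(\Phi)$. (This is the fact that
pullback commutes with the exterior derivative.) Hence $W=W_o+W_c$, where
\[
W_o=\sum_jb_j\,\phi_j(\mu\Phi),\qquad
W_c=\frac1\mu\sum_j\nabla a_j\times D\Phi^TU_j(\mu\Phi).
\]
So $W$ is a finite sum of terms $f\,\psi(\mu\Phi)$, in which $\psi$ is a fixed
function of mean zero and $f$ is a $u$-slow vector field of size $a$. In the
terms coming from $W_c$, the size is $a\lambda/\mu$. Lemma \ref{lem:phase} gives
$W,W_o=O_\mu(a)$ and $W_c=O_\mu(a\lambda/\mu)$, and also
\begin{equation}\label{eq:W1}
\cR W=O_\mu(a/\mu),\qquad\|W\otimes W-W_o\otimes W_o\|_0\la a^2\lambda/\mu .
\end{equation}
By Lemma \ref{lem:mikado},
$\sum_jb_j\otimes b_j=g^2(D\Phi)^{-1}\tilde M(D\Phi)^{-T}=g^2M$. As the $\phi_j$
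have disjoint supports,
\begin{equation}\label{eq:W2}
W_o\otimes W_o-g^2M=\sum_jb_j\otimes b_j\,(\phi_j^2-1)(\mu\Phi),
\end{equation}
and each $\phi_j^2-1$ has mean zero.

\step{Step 2: The new stress}
Define
\[
-E=\cR\cL_uW+\cR\dv(W_o\otimes W_o-g^2M)+\frl\cR W
+(W\otimes W-W_o\otimes W_o).
\]
Both $W$ and $\cL_uW=\partial_tW+\dv(u\otimes W+W\otimes u)$ have mean zero. So
the identity in \eqref{eq:pertEq} follows from \eqref{eq:expand}. We estimate
the four terms in order.

Since $D^u_t\Phi=0$, we have
$\cL_u(f\,\psi(\mu\Phi))=(\cL_uf)\,\psi(\mu\Phi)$, with
$\cL_uf=O_\lambda(a/\tau)$. By Lemma \ref{lem:phase}, the first term is
$\la a/(\tau\mu)$.

For each $j$ we have
$b_j\cdot\nabla[\phi_j(\mu\Phi)]=\mu a_j(k_j\cdot\nabla\phi_j)(\mu\Phi)=0$.
Hence the divergence of \eqref{eq:W2} equals
$\sum_j\dv(b_j\otimes b_j)\,(\phi_j^2-1)(\mu\Phi)$. By Lemma \ref{lem:phase},
the second term is $\la a^2\lambda/\mu$.

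By \eqref{eq:W1} and (R2), the third term is $\la a\mu^{-1/3}$ and the fourth is
$\la a^2\lambda/\mu$.

\step{Step 3: The energy}
By \eqref{eq:W1}, $|\int u\cdot W|=|\int Du:\cR W|\la a/(\tau\mu)$. By Lemma
\ref{lem:phase}, the integral of the trace of \eqref{eq:W2} is $\la a^2/\mu$ in
absolute value. Together with the second bound in \eqref{eq:W1}, this proves
\eqref{eq:pertEn}.
\end{proof}

\section{From a strict subsolution to the first iterate}\label{sec:first}

In \cite{G}, a strict subsolution is obtained by mollifying a Leray solution. We
mollify a Galerkin approximation instead, which is already smooth in time.

\begin{proof}[Proof of Proposition \ref{prop:first}]
The subsolution is built first, and does not depend on $\lambda_0$.

\step{Step 1: A strict subsolution}
For an integer $J\ge1$, let $\Pi$ be the $L^2$-orthogonal projection onto the
divergence-free fields with frequencies in $[-J,J]^3$. Let $\kappa$ be the
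Fej\'er kernel with frequencies in the same cube, so that $\kappa\ge0$ and
$\int\kappa=1$. Consider the ordinary differential equation
\[
\partial_tz+\Pi\dv(z\otimes z)+\frl z=0,\qquad z(0)=\Pi w
\]
in the range of $\Pi$. Testing with $z$ shows that $\|z(t)\|_{L^2}$ is
nonincreasing, so the solution is global and smooth. Set
\[
u=\kappa*z,\qquad M=\kappa*(z\otimes z)-u\otimes u+J^{-1}\Id .
\]
Since $\kappa*\Pi f\simeq\kappa*f$ for every smooth vector field $f$, the pair
$(u,M)$ solves \eqref{eq:Rey}. By Jensen's inequality $M\ge J^{-1}\Id$, so it is
a strict subsolution. The function
\begin{equation}\label{eq:genEn}
t\longmapsto\int\big(|u|^2+\tr M\big)=\|z(t)\|_{L^2}^2+3J^{-1}
\end{equation}
is nonincreasing. As $J\to\infty$, both $z(0)$ and $u(0)=\kappa*w$ tend to $w$
in $L^2$, and hence $\int\tr M(0)\to0$. Fix $J$ so that
\begin{equation}\label{eq:close}
\|u(0)-w\|_{L^2}+\Big(\int\tr M(0)\Big)^{1/2}<\frac\eta2 .
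\end{equation}

\step{Step 2: Perturbation and truncation}
Apply Proposition \ref{prop:pert} to $u$ and $M$ on $[0,T]$, with
\[
g=a=\lambda=\tau=1,\qquad\Gamma=\Gamma_0,\qquad
\mu=\lfloor\lambda_0/\Gamma_0\rfloor,
\]
and with $\cK$ the range of $\tilde M$. Its hypotheses hold because $u,M,\Phi$
are fixed smooth functions. For large $\lambda_0$ we have
$\mu\ge\lambda_0^{1/2}\ge\Gamma_0$, and so
\[
\mu^{-1}\le e\le3\lambda_0^{-1/6}\le3\lambda_0^{-1/(3n+5)}=3e_0
\le3\delta_1\Gamma_0^{-2}.
\]
By \eqref{eq:pertEq}, $(u+W,E)$ is an approximate solution, with
$u+W=O_\mu(1)$. Lemma \ref{lem:trunc} with $\Lambda=\lambda_0$ turns it into an
approximate solution $(v_0,R_0)$ of degree at most $\lambda_0$, with
\[
\|v_0\|_1\la\mu\le\lambda_0\Gamma_0^{-1},\qquad
\|R_0\|_0\la\delta_1\Gamma_0^{-2}.
\]
By (R3), it is of level $0$.

By \eqref{eq:pertEn} and Lemma \ref{lem:trunc}, $\|v_0(t)\|_{L^2}^2$ differs
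from the nonincreasing function \eqref{eq:genEn} by $\la\delta_1\Gamma_0^{-2}$.
So $d[v_0]\ge-\frac12\delta_1$, again by (R3). Finally, the same two results
show that $\|v_0(0)-u(0)\|_{L^2}^2\to\int\tr M(0)$ as $\lambda_0\to\infty$. In
view of \eqref{eq:close}, $\|v_0(0)-w\|_{L^2}<\eta/2$ for large $\lambda_0$.
\end{proof}

\section{From one iterate to the next}\label{sec:next}

\begin{proof}[Proof of Proposition \ref{prop:next}]
Write $\Gamma,\lambda,\mu,\tau$ for $\Gamma_q,\lambda_q,\mu_q,\tau_q$, and set
\[
a=\delta_{q+1}^{1/2}=\delta_q^{1/2}\Gamma^{-n},\qquad r=a^2\Gamma^{-1},\qquad
m(t)=\min\{t/\tau,1\}.
\]
Note that $\mu^{-1}\le e_q\le r\le a\Gamma^{-1}$ by \eqref{eq:params} and
\eqref{eq:P2}. By Bernstein's inequality,
\[
v_q,\,Dv_q=O_\lambda(\delta_q^{1/2}\lambda)=O_\lambda((\Gamma\tau)^{-1}),\qquad
R_q=O_\lambda(r),
\]
with constants that depend only on the number of derivatives. Hence no constant
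below depends on $q$. Since $\Gamma\ge\Gamma_0$, each of the finitely many uses
of (R3) is justified for all $q$ at once by taking $\lambda_0$ large.

\step{Step 1: Gluing}
Apply Proposition \ref{prop:glue} to $(v_q,R_q)$, and set $u=v_q+y$. Since
$\lambda r\tau=\delta_q^{1/2}\Gamma^{-2n-2}$, we have
\begin{equation}\label{eq:y}
y(t)=O_\lambda\big(\delta_q^{1/2}\Gamma^{-2n-2}m(t)\big),\qquad
\cR y(t)=O_\lambda\big(r\tau\,m(t)\big).
\end{equation}
In particular $\lambda y=O_\lambda((\Gamma\tau)^{-1})$. It follows that
$Du=O_\lambda((\Gamma\tau)^{-1})$. It also follows that $S$ is $u$-slow of size
$r$, because $D^u_tS=D^{v_q}_tS+y\cdot\nabla S$. By \eqref{eq:expand} and
\eqref{eq:glue},
\begin{equation}\label{eq:glued}
\cN(u)+\dv(S+E')\simeq0,\qquad E':=-y\otimes y-\frl\cR y .
\end{equation}
By \eqref{eq:y}, (R2) and \eqref{eq:P2},
\[
\|E'\|_0\la\delta_q\Gamma^{-4n-4}+\lambda^{2/3}r\tau
\le e_q+\delta_q^{1/2}\lambda^{-1/3}\le2e_q .
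\]
For the energy, write
$\|u\|_{L^2}^2-\|v_q\|_{L^2}^2=\|y\|_{L^2}^2-2\int Dv_q:\cR y$. Using
\eqref{eq:y}, and the fact that $S=0$ for $t\le\tau$, we get
\begin{equation}\label{eq:glueEn}
\big|\|u(t)\|_{L^2}^2-\|v_q(t)\|_{L^2}^2\big|+\Big|\int\tr S(t)\Big|
\la r\,m(t).
\end{equation}

\step{Step 2: The time profile and the perturbation}
Fix, independently of $q$, a smooth function $G:[0,\infty)\to[0,1]$ which is
$1$-periodic on $[1,\infty)$, vanishes near every positive integer, and
satisfies
\begin{equation}\label{eq:G}
G(0)=1,\qquad G=\tfrac12\ \text{ on }[\tfrac43,\tfrac53],\qquad
G(s)^2\le1-\tfrac23\min\{s,1\}.
\end{equation}
For example, take $1-s$ times a cutoff on $[0,1]$, and a bump of height
$\frac12$ on $[1,2]$. Set
\[
g(t)=\begin{cases}a\,G(t/\tau)&t\le\tau,\\ \sigma a\,G(t/\tau)&t>\tau,\end{cases}
\qquad\qquad M=\Id+\frac4{a^2}S .
\]
The function $g$ is smooth and $u$-slow of size $a$. Since $g^2=a^2/4$ wherever
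$S\ne0$,
\begin{equation}\label{eq:gM}
g^2M=g^2\Id+S,\qquad\dv(g^2M)=\dv S .
\end{equation}

On each interval $[i\tau,(i+1)\tau]\cap[0,T]$ with $0\le i\tau<T$, let $\Phi$ be
the inverse flow of $u$. The matrix $Y=D\Phi-\Id$ solves $D^u_tY+Y\,Du=-Du$ with
$Y(i\tau)=0$. By Lemma \ref{lem:transport}, it is $u$-slow of size
$\Gamma^{-1}$. So is $M-\Id$, by Step 1. By (R3), $D\Phi\,M\,D\Phi^T$ therefore
takes values in the closed ball $\cK\subset\Sp$ of radius $\frac12$ about $\Id$.

We may thus apply Proposition \ref{prop:pert}, with this $\cK$, on each
interval. Since $g$ vanishes near the times $i\tau$ with $i\ge1$, the resulting
fields join to smooth fields $W$ and $E$ on $[0,T]$. By \eqref{eq:pertEq},
\eqref{eq:gM} and \eqref{eq:glued}, the pair $(u+W,E+E')$ is an approximate
solution. From $\mu\ge\frac12\lambda\Gamma^{3n+4}$ and \eqref{eq:P2} we obtain
\[
\frac a{\tau\mu}\le2\delta_q\Gamma^{-4n-3}=2e_q,\qquad
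\frac{a^2\lambda}\mu\le2\delta_q\Gamma^{-5n-4}\le e_q,\qquad
\frac a{\mu^{1/3}}\le\frac{\delta_q^{1/2}}{\lambda^{1/3}}\le e_q .
\]
So the quantity $e$ in \eqref{eq:W} is at most $4e_q$, and
$\|E+E'\|_0\la e_q$.

\step{Step 3: Truncation}
We have $y+W=O_\mu(a)$. Also $v_q=O_\mu(a\mu)$ and $\|v_q\|_1\le a\mu$, because
$\delta_q^{1/2}\lambda=a\Gamma^n\lambda\le a\mu$. Since $a\le1$, Lemma
\ref{lem:trunc} applies to $(u+W,E+E')$ with $\Lambda=\lambda_{q+1}$. It gives
an approximate solution $(v_{q+1}^\sigma,R_{q+1}^\sigma)$ of degree at most
$\lambda_{q+1}$, with
\[
\|v^\sigma_{q+1}\|_1\la a\mu\le\Gamma^{-1}\delta_{q+1}^{1/2}\lambda_{q+1},\qquad
\|R^\sigma_{q+1}\|_0\la e_q,\qquad\|v^\sigma_{q+1}-v_q\|_0\la a .
\]
By \eqref{eq:P1} and (R3), it is of level $q+1$ and satisfies (a).

\step{Step 4: The datum, the energy and the sign}
At $t=0$ we have $y=0$, $M=\Id$, $\Phi(x)=x$ and $g=a$. Hence
\[
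v^\sigma_{q+1}(0)=P_{\lambda_{q+1}}\Big(v_q(0)
+\delta_{q+1}^{1/2}\sum_jc_j(\Id)\,\phi_j(\mu_q\,\cdot)\,k_j\Big),
\]
which proves (b).

Combining \eqref{eq:glueEn}, \eqref{eq:pertEn}, \eqref{eq:gM} and Lemma
\ref{lem:trunc}, we find
\[
\Big|\|v^\sigma_{q+1}(t)\|_{L^2}^2-\|v_q(t)\|_{L^2}^2-3a^2G(t/\tau)^2\Big|
\la r\,m(t)+e_q .
\]
By \eqref{eq:P1} and (R3), the left-hand side is at most
$a^2m(t)+\frac14\delta_{q+2}$. We use this bound at the times $0$ and $t$, and
then \eqref{eq:G}:
\[
d[v^\sigma_{q+1}](t)-d[v_q](t)
\ge3a^2\big(1-G(t/\tau)^2\big)-a^2m(t)-\tfrac12\delta_{q+2}
\ge a^2m(t)-\tfrac12\delta_{q+2}.
\]
This is (c).

Finally, let $t=\frac32\tau$. The fields $u,M,\Phi$ do not depend on $\sigma$,
so changing $\sigma$ replaces $W(t)$ by $-W(t)$. By Lemma \ref{lem:trunc}, the
norm in (d) equals $2\|W(t)\|_{L^2}$ up to an error
$\la\mu^{-2}\le a\Gamma^{-1}$. By \eqref{eq:pertEn}, \eqref{eq:gM} and
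\eqref{eq:glueEn}, $\|W(t)\|_{L^2}^2$ equals $\frac34a^2$ up to an error
$\la a^2\Gamma^{-1}$. Since $\sqrt3>1$, (R3) gives (d).
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:mikado}]
Let $\mathcal C$ be the convex cone of finite nonnegative combinations of the
matrices $k\otimes k$ with $k\in\Z^3\setminus\{0\}$. It is dense in the positive
semidefinite cone. In finite dimensions a convex set contains the interior of
its closure, so $\mathcal C\supset\Sp$. The six vectors $k\in\{0,1\}^3$ with one
or two nonzero entries give a basis $B_1,\dots,B_6$ of the symmetric matrices,
each of the form $k\otimes k$. Let $\ell_1,\dots,\ell_6$ be the dual basis.
Given $M_0\in\cK$, choose $s>0$ with $M_0-s\sum_lB_l\in\Sp$, and write
\[
M=\Big(M_0-s\sum_lB_l\Big)+\sum_l\big(s+\ell_l(M-M_0)\big)B_l .
\]
The first term lies in $\mathcal C$, and the coefficients in the second are
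positive for $M$ near $M_0$. Taking square roots gives the required
decomposition near $M_0$. We patch finitely many such decompositions with smooth
cutoffs whose squares sum to $1$ on $\cK$, allowing repetitions among the $k_j$.

The closed curves $p_i+\R k_i$ and $p_j+\R k_j$ in $\T^3$ meet only if $p_i-p_j$
lies in the image of $\R k_i+\R k_j$, which is a null set. So we can choose the
points $p_j$ to make these curves pairwise disjoint. Let $\phi_j$ be a smooth
function of the distance to the $j$-th curve, supported in a sufficiently thin
shell around it, with $\int\phi_j=0$ and $\int\phi_j^2=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
The chain rule gives $\psi(\mu\Phi)=O_\mu(1)$, so $h=O_\mu(A)$. Let
$B=(D\Phi)^{-1}=O_\lambda(1)$ and $\psi_l=\partial_l\Delta^{-1}\psi$. Then
$B_{jl}\,\partial_j[\psi_l(\mu\Phi)]=\mu\,\psi(\mu\Phi)$, and hence
\[
h=\partial_j\big(\mu^{-1}fB_{jl}\,\psi_l(\mu\Phi)\big)
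-\mu^{-1}\partial_j(fB_{jl})\,\psi_l(\mu\Phi).
\]
The last expression is a sum of three terms of the same form as $h$, with $A$
replaced by $A\lambda/\mu\le A/\Gamma$. Recall that
$\mu\le\Gamma^{2/\varepsilon}$. After $\lceil2/\varepsilon\rceil$ repetitions we
therefore obtain $h=\partial_jF_j+h'$ with $F_j,h'=O_\mu(A/\mu)$. Then
$\int h=\int h'$ and $\cR h=\cR\partial_jF_j+\cR h'$, and (R2) concludes the
proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Integration along the flow of $u$ turns the problem into a linear Volterra
equation, whose kernel is bounded on every space $C^{N+\alpha}$ with
$0<\alpha<1$. Picard iteration gives a unique solution. It is smooth in $x$, and
then also in $t$ by the equation.

Fix $N$ and $0<\alpha\le\varepsilon/4$, so that $\lambda^\alpha\le\Gamma^{1/2}$.
At each time put
\[
\tn f=\sum_{|\nu|\le N}\lambda^{-|\nu|}\|\partial^\nu f\|_\alpha .
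\]
Operators of order zero are bounded in this norm, and
$\tn{fg}\le C\,\tn f\,\tn g$, uniformly in $\lambda\ge1$. By interpolation,
$\tn{Du}\le C\tau^{-1}$ and $\tn F\la\lambda^\alpha A$. For $|\nu|\le N$,
\[
D^u_t\partial^\nu Z=\partial^\nu(F-\cT Z)
-\sum_{0<\nu'\le\nu}\binom\nu{\nu'}\partial^{\nu'}u\cdot
\nabla\partial^{\nu-\nu'}Z .
\]
The $C^\alpha$ norm of the right-hand side is at most
$C\lambda^{|\nu|}(\tn F+\tau^{-1}\tn Z)$. The flow maps of $u$ between any two
times in $[t_0,t_1]$ have Lipschitz constant at most $\exp(2\tau\|Du\|_0)\le C$.
Integrating along them, we get
\[
\tn{Z(t)}\le C\int_{t_0}^t\big(\tn{F(s)}+\tau^{-1}\tn{Z(s)}\big)\,ds .
\]
Gr\"onwall's inequality gives $\tn{Z(t)}\la\lambda^\alpha A(t-t_0)$. As $N$ is
arbitrary and $\alpha$ is arbitrarily small, $Z(t)=O_\lambda(A(t-t_0))$.
Finally, $D^u_tZ=F-\cT Z=O_\lambda(A)$ by (R1) and (R2).
\end{proof}

\end{document}
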